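\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\def\AAA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cT{\mathcal{T}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\llbracket}{[\negthinspace[}
\newcommand{\rrbracket}{]\negthinspace]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Convexity and the Ascending Chain Condition]
{Log canonical thresholds of truncations: convexity and the Ascending Chain Condition}
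\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ascending Chain Condition for log canonical
thresholds on smooth varieties, with no vanishing theorem and no generic
limits. It rests on the convexity of the sequence
$d\cdot\lct((f)+\frm^d)$, which we obtain by counting dimensions of spaces of jets.
\end{abstract}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14B05; Secondary 14E15, 14E18.}
\keywords{Log canonical threshold, jet scheme, ascending chain condition}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and consider a
nonzero regular function $f$ on a smooth variety $X$ over $k$. At a point $p$
where $f$ vanishes, the log canonical threshold $\lct_p(f)$ is a positive rational
number, read off from a log resolution, that measures how singular $f$ is at $p$.
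The purpose of this note is to give a simple proof of the following theorem of Ein
and Musta\c{t}\u{a} \cite{EM}.

\begin{theorem}\label{main}
Fix $n\geq 1$. There is no infinite strictly increasing sequence in
$$\cT_n=\{\lct_p(f)\mid X\text{ smooth of dimension }n,\ 0\neq f\in\cO(X),\ f(p)=0\}.$$
\end{theorem}

This is the smooth case of Shokurov's ACC Conjecture \cite{Sho}. The full
conjecture, which allows singular ambient varieties, was later proved by Hacon,
M$^{\rm c}$Kernan and Xu \cite{HMX} by the methods of the Minimal Model Program.

The earlier proofs of the smooth case start from an idea of de Fernex and
Musta\c{t}\u{a} \cite{dFM}, recast by Koll\'ar \cite{Kol}: a sequence of functions
has a \emph{generic limit}, which is a power series over a larger field. Koll\'ar
proved an $\frm$-adic semicontinuity theorem, using \cite{BCHM}, that rules out an
increasing sequence when the threshold of the limit is computed by a divisor
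centered at the closed point. Ein and Musta\c{t}\u{a} reduced the general case to
this one by perturbing the limit. The simplest previous proof that we know is due to
de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} (see also the exposition in
\cite{Tot}). It follows the same plan, but derives $\frm$-adic semicontinuity from
the Connectedness Theorem of Shokurov and Koll\'ar, and so from Kawamata--Viehweg
vanishing.

We argue instead with explicit bounds. For a power series $f$ in the maximal ideal
$\frm$ of $\CC\llbracket x_1,\ldots,x_n\rrbracket$ and for $d\geq 1$, put
\begin{equation}\label{eq_def}
\lambda_d(f)=\lct\big((f)+\frm^d\big),\qquad
\mu_d(f)=(d+1)\lambda_{d+1}(f)-d\lambda_d(f).
\end{equation}
Each of these numbers depends on finitely many coefficients of $f$. The
$\lambda_d(f)$ are the usual upper bounds for $\lct(f)$. We show that the
$\mu_d(f)$ are \emph{lower} bounds, and that they are exact for $d\gg 0$.
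Consequently, whichever of the inequalities $\lct(f)<c$ and $\lct(f)\geq c$ holds,
it is detected by a truncation of $f$. The theorem then follows by compactness.

The main point is that $\mu_d(f)$ is nondecreasing in $d$. We prove this by letting
two points of the affine line collide, and using only the Chinese Remainder Theorem
and the semicontinuity of fiber dimension. Like the earlier proofs, ours needs log
resolutions, also over a power series ring. The one further input is
Musta\c{t}\u{a}'s formula for the threshold in terms of jets \cite{Mus}, which
itself follows from resolution and a computation for blow-ups (see \cite{ELM}). We
use no generic limits, $\frm$-adic semicontinuity theorem, inversion of adjunction
or vanishing theorem.

Several of the ideas have earlier sources. The behavior of jets at colliding points
is the factorization property familiar from \cite{BD} and \cite{KV}. Rescaling jets
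in order to apply semicontinuity is a device from \cite[\S 2]{Mus}. Compactness of
cylinders of power series was used in \cite[\S 5]{dFM} to reformulate the ACC
Conjecture as a statement about truncations. Finally, our convexity statement is
close to results of Takagi \cite{Tak} and of Xu and Zhuang \cite{XZ}, as explained in
Remark~\ref{summation}.

\section{Getting lower bounds from truncations}

Throughout this section $R=\CC\llbracket x_1,\ldots,x_n\rrbracket$, with maximal ideal
$\frm$, and $X=\Spec(R)$. We want to compare $\lct(f)$ with the numbers in
(\ref{eq_def}). To this end we show that the sequence $d\lambda_d(f)$ is convex, and
then that it is eventually linear, with slope $\lct(f)$.

Log resolutions over $X$ exist by \cite{Tem}, and we refer to \cite[\S 2]{dFM} for
thresholds in this setting. By a \emph{divisorial valuation} we mean
$v=\alpha\cdot\ord_E$, where $\alpha$ is a positive rational number and $E$ is a prime
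divisor on a regular scheme $Y$, proper and birational over $X$. Its log discrepancy
is $A(v)=\alpha(1+\ord_E(K_{Y/X}))$. For a nonzero ideal $\fra\subseteq\frm$ one has
\begin{equation}\label{eq_lct}
\lct(\fra)=\min\{A(v)\mid v\text{ divisorial},\ v(\fra)\geq 1\},
\end{equation}
and every log resolution of $\fra$ carries a divisor that gives the minimum. We set
$\lct(0)=0$. The threshold of an ideal at a point of a smooth variety does not change
under completion \cite[Prop.~2.7]{dFM}.

We use Musta\c{t}\u{a}'s formula in the following form.

\begin{theorem}[{\cite[Cor.~3.4]{Mus}}]\label{jets}
Let $\fra$ be a nonzero proper ideal of $\CC[x_1,\ldots,x_n]$. For every $q\geq 1$,
the closed subset
$$\{\gamma\in(\CC[t]/t^q)^n\mid h(\gamma)=0\text{ for all }h\in\fra\}$$
of the affine space $(\CC[t]/t^q)^n$ has codimension at least $q\cdot\lct(\fra)$.
Equality holds for all sufficiently divisible $q$.
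\end{theorem}

Let $f$ be a polynomial with $f(0)=0$. For integers $q\geq r\geq 1$ we put
$$J(q,r)=\{\gamma\in(\CC[t]/t^q)^n\mid \gamma\equiv 0 \bmod t^r,\ f(\gamma)=0\},$$
and we write $\phi(q,r)=nq-\dim J(q,r)$ for the codimension of this closed set. The
next lemma is the heart of the proof.

\begin{lemma}\label{key}
For all $q\geq r\geq 1$ and $q'\geq r'\geq 1$, we have
$$\phi(q+q',r+r')\leq\phi(q,r)+\phi(q',r').$$
\end{lemma}

\begin{proof}
First, every irreducible component $Z$ of $J(q,r)$ contains $0$. To see this,
consider the morphism $\AAA^1\times Z\to J(q,r)$ that sends $(z,\gamma(t))$ to
$\gamma(zt)$. Its image is irreducible and contains $Z$, so it equals $Z$. Taking
$z=0$ gives $0\in Z$, because $r\geq 1$. Thus the local dimension $\dim_0J(q,r)$
equals $\dim J(q,r)$, and the same holds for $J(q',r')$.

Let $V$ be the vector space of $n$-tuples of polynomials in $t$ of degree $<q+q'$.
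For $s\in\CC$, put
$$W_s=\{\gamma\in V\mid t^r(t-s)^{r'}\text{ divides }\gamma,\ \
t^q(t-s)^{q'}\text{ divides }f(\gamma)\}.$$
We are dividing by monic polynomials in $t$, so the remainders depend polynomially on
$(\gamma,s)$. Hence the $W_s$ are the fibers over $\AAA^1$ of a closed subset
$W\subseteq V\times\AAA^1$. Since $f(0)=0$, this subset contains $\{0\}\times\AAA^1$.

Reduction modulo $t^{q+q'}$ identifies $W_0$ with $J(q+q',r+r')$. If $s\neq 0$, then
by the Chinese Remainder Theorem the linear map
$$V\to(\CC[t]/t^q)^n\times(\CC[t]/t^{q'})^n,\qquad
\gamma\mapsto\big(\gamma(t),\gamma(t+s)\big)$$
is an isomorphism, and it takes $W_s$ onto $J(q,r)\times J(q',r')$. The local
dimension of the fibers of $W\to\AAA^1$ is an upper semicontinuous function on $W$
\cite[13.1.3]{EGA}. Restricting this function to $\{0\}\times\AAA^1$, we get
$$\dim J(q+q',r+r')\geq\dim_0W_0\geq\dim J(q,r)+\dim J(q',r').$$
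Subtracting from $n(q+q')$ gives the assertion.
\end{proof}

\begin{proposition}\label{convex}
For every $f\in\frm$ and every $d\geq 2$, we have
$$2d\lambda_d(f)\leq(d-1)\lambda_{d-1}(f)+(d+1)\lambda_{d+1}(f).$$
Equivalently, $\mu_{d-1}(f)\leq\mu_d(f)$.
\end{proposition}

\begin{proof}
Only the class of $f$ modulo $\frm^{d+1}$ matters, so we may take $f$ to be a
polynomial. For $e\geq 1$, the ideal $(f)+(x_1,\ldots,x_n)^e$ of the polynomial ring
vanishes only at the origin, so its threshold is $\lambda_e(f)$. All monomials of
degree $e$ vanish at a point $\gamma\in(\CC[t]/t^{er})^n$ if and only if
$\gamma\equiv 0\bmod t^r$. Thus for this ideal and for $q=er$, the set in
Theorem~\ref{jets} is $J(er,r)$. It follows that $\phi(er,r)\geq er\lambda_e(f)$,
with equality when $r$ is sufficiently divisible. Choose $r$ such that equality holds
for $e=d-1$ and for $e=d+1$. By Lemma~\ref{key},
\begin{align*}
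2dr\lambda_d(f)\leq\phi(2dr,2r)&\leq\phi((d-1)r,r)+\phi((d+1)r,r)\\
&=(d-1)r\lambda_{d-1}(f)+(d+1)r\lambda_{d+1}(f),
\end{align*}
and it remains to divide by $r$.
\end{proof}

We next determine $\lambda_d(f)$ for large $d$. This is a computation on a log
resolution of $f\cdot\frm$, of the same kind as the one in \cite[Prop.~2.1]{EM}.

\begin{proposition}\label{linear}
For every $f\in\frm$ there is $\tau\geq 0$ such that
$$d\lambda_d(f)=d\cdot\lct(f)+\tau\quad\text{for all }d\gg 0.$$
\end{proposition}

\begin{proof}
If $f=0$, then $\lambda_d(f)=n/d$ and we take $\tau=n$. Assume that $f\neq 0$, and let
$c=\lct(f)$. After rescaling the valuations, (\ref{eq_lct}) gives
\begin{equation}\label{eq_min}
d\lambda_d(f)=\min\{A(v)\mid v\text{ divisorial},\ v(f)\geq d,\ v(\frm)\geq 1\}.
\end{equation}
Let $Y\to X$ be a log resolution of $f\cdot\frm$, with simple normal crossing divisor
$\sum_iE_i$. Denote by $a_i$, $b_i$ and $k_i$ the orders along $E_i$ of $f$, $\frm$ and
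$K_{Y/X}$. We can write $k_i+1=ca_i+e_i$, where all $e_i$ are nonnegative and at least
one is zero. We need two standard facts about simple normal crossing divisors (see
\cite[\S\S 3 and 5]{JM}, which covers our setting).
\begin{enumerate}
\item[a)] Every divisorial valuation $v$ satisfies
$$A(v)\geq\sum_i(k_i+1)v(E_i)=c\cdot v(f)+\sum_ie_iv(E_i).$$
\item[b)] Suppose that $E_i$ meets $E_j$, where $i=j$ is allowed, and that $\alpha$,
$\beta$ are positive rational numbers. Then there is a divisorial valuation $v$ that
gives equality in a), and whose value on any divisor $\sum_\ell u_\ell E_\ell$ is
$\alpha u_i+\beta u_j$. For $i\neq j$, it is the monomial valuation with weights
$\alpha$, $\beta$ along a component of $E_i\cap E_j$.
\end{enumerate}
We define
$$\tau=\min\{e_j/b_j\mid b_j>0,\text{ and }E_j\text{ meets some }E_i\text{ with }e_i=0\}.$$
This set is nonempty: each $E_i$ is proper over $X$, so it meets the fiber over the
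closed point, which is the union of the $E_j$ with $b_j>0$.

Choose $i$ and $j$ that realize $\tau$. Note that $a_i>0$, since $e_i=0$. For
$d>a_j/b_j$, apply b) with $\beta=1/b_j$ and $\alpha=(d-\beta a_j)/a_i$. The resulting
valuation has $v(f)=d$, $v(\frm)\geq 1$ and $A(v)=cd+\tau$. By (\ref{eq_min}), we have
$d\lambda_d(f)\leq cd+\tau$.

For the opposite inequality, fix $\epsilon>0$ such that $e_\ell\geq\epsilon a_\ell$
whenever $e_\ell>0$, and suppose that $d\geq\tau/\epsilon$. Let $v$ be as in
(\ref{eq_min}), and let $S$ be the set of those $\ell$ with $v(E_\ell)>0$. By a), it is
enough to show that $\sigma:=\sum_{\ell\in S}e_\ell v(E_\ell)$ is at least $\tau$. If
$e_\ell>0$ for all $\ell\in S$, then $\sigma\geq\epsilon\cdot v(f)\geq\epsilon d\geq\tau$.
Suppose instead that $e_\ell=0$ for some $\ell\in S$. The divisors indexed by $S$ meet
one another, since they all contain the center of $v$ on $Y$. The definition of $\tau$
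then gives $e_\ell\geq\tau b_\ell$ for all $\ell\in S$, hence
$\sigma\geq\tau\cdot v(\frm)\geq\tau$.
\end{proof}

\begin{corollary}\label{bounds}
For every $f\in\frm$, we have
$$\mu_1(f)\leq\mu_2(f)\leq\cdots\leq\lct(f)\leq\cdots\leq\lambda_2(f)\leq\lambda_1(f)=n.$$
Moreover, $\lim_{d\to\infty}\lambda_d(f)=\lct(f)$, and $\mu_d(f)=\lct(f)$ for $d\gg 0$.
\end{corollary}

\begin{proof}
The last two assertions follow from Proposition~\ref{linear}. The inequalities to the
left of $\lct(f)$ then follow from Proposition~\ref{convex}, and those to the right
from the inclusions $(f)\subseteq(f)+\frm^{d+1}\subseteq(f)+\frm^d$.
\end{proof}

For example, if $n=2$ and $f=x_1^2x_2$, then $\lambda_d(f)=\frac12+\frac1{2d}$ for
$d\geq 3$. The upper bounds never reach $\lct(f)=\frac12$, while the lower bounds reach
it at $d=3$.

\begin{remark}\label{summation}
At the price of a deeper input, Proposition~\ref{convex} can also be deduced from the
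formula for multiplier ideals
$\cJ((\fra+\frb)^c)=\sum_{\alpha+\beta=c}\cJ(\fra^\alpha\frb^\beta)$. This was proved by
Takagi \cite{Tak} through reduction to positive characteristic, and by Jow and Miller
\cite{JoM} through local vanishing. For a nonzero polynomial $f$ it gives
$$d\lambda_d(f)=\sup\{d\alpha+\beta\mid\alpha,\beta\geq 0,\
\cJ(f^\alpha\frm^\beta)\text{ is trivial at }0\},$$
and a supremum of affine functions of $d$ is convex. Xu and Zhuang \cite{XZ} used the
same formula to prove a subadditivity property of thresholds of graded sequences of
ideals. Lemma~\ref{key} may be viewed as an elementary counterpart, for jets, of their
inequality.
\end{remark}

\section{The proof of the Ascending Chain Condition}

We keep the notation of the previous section. Each $\frm/\frm^d$ is an affine space
over $\CC$. A \emph{cylinder} is a subset of $\frm$ that is the inverse image of a
constructible subset of some $\frm/\frm^d$. Finite unions and finite intersections of
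cylinders are cylinders. Before proving the theorem we recall two well-known lemmas,
with their proofs. For the first, compare the proof of the main proposition in
\cite[\S 4]{dFEM}. For the second, see \cite[\S 5]{dFM} and \cite[Lemma~1.2]{ELM},
where the argument is credited to Batyrev.

\begin{lemma}\label{finite}
For every $d\geq 1$, the function $\lambda_d$ takes finitely many values on $\frm$, and
its level sets are cylinders.
\end{lemma}

\begin{proof}
We view $\lambda_d$ as a function on $\frm/\frm^d$, the space of polynomials of degree
$<d$ that vanish at the origin. By Noetherian induction, it suffices to show that every
smooth irreducible locally closed subset $Z$ of this space has a dense open subset on
which $\lambda_d$ is constant. The ideals $(g)+(x_1,\ldots,x_n)^d$, for $g\in Z$, are the
restrictions to the fibers of a single ideal on $Z\times\AAA^n$. Take a log resolution
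of this ideal. By generic smoothness, after shrinking $Z$ it induces a log resolution
over every $g\in Z$, and each of its divisors meets every fiber. The orders of the ideal
and of the relative canonical divisor along these divisors do not depend on $g$, so
neither does $\lambda_d(g)$.
\end{proof}

\begin{lemma}\label{compact}
Every decreasing sequence $C_1\supseteq C_2\supseteq\cdots$ of nonempty cylinders has
nonempty intersection.
\end{lemma}

\begin{proof}
Enumerate the coefficients of a series in $\frm$ as $z_1,z_2,\ldots$. By Chevalley's
theorem, each of the nonempty sets $z_1(C_d)\subseteq\CC$ is finite or has finite
complement. These sets decrease with $d$ and $\CC$ is uncountable, so they have a common
element $w_1$. The sets $C_d\cap\{z_1=w_1\}$ form again a decreasing sequence of nonempty
cylinders, and we repeat the argument with $z_2$, then with $z_3$, and so on. Let $f$ be
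the series with coefficients $w_1,w_2,\ldots$. For all $d$ and $N$, some element of $C_d$
has the same first $N$ coefficients as $f$. Membership in $C_d$ depends on finitely many
coefficients, hence $f\in C_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Any $X$, $f$ and $p$ as in the statement, together with a log resolution of $f$, are
defined over a countable algebraically closed subfield of $k$. Such a field embeds in
$\CC$, and extension of scalars preserves the numerical data of the resolution. After
completing at $p$, we see that every element of $\cT_n$ has the form $\lct(f)$ for some
$f\in\frm\subset\CC\llbracket x_1,\ldots,x_n\rrbracket$.

Assume that $f_1,f_2,\ldots\in\frm$ have strictly increasing thresholds. These are at
most $n$, so they converge to a real number $c$. Consider the sets
$$C_d=\{f\in\frm\mid\mu_d(f)<c\leq\lambda_d(f)\}.$$
They are cylinders by Lemma~\ref{finite}, and they decrease with $d$ by
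Corollary~\ref{bounds}. By the same corollary, a series $f$ lying in all of them would
satisfy $\lct(f)<c\leq\lct(f)$. Their intersection is therefore empty, and
Lemma~\ref{compact} gives $d$ such that $C_d=\emptyset$.

For every $j$ we have $\mu_d(f_j)\leq\lct(f_j)<c$. Since $f_j\notin C_d$, it follows that
$$\lct(f_j)\leq\lambda_d(f_j)<c.$$
Thus the numbers $\lambda_d(f_j)$ converge to $c$ as $j\to\infty$, and none of them
equals $c$. This is impossible, because $\lambda_d$ takes only finitely many values.
\end{proof}

\begin{remark}
As observed in \cite[Rem.~3.3 and Prop.~3.4]{EM}, Theorem~\ref{main} implies the same
statement for arbitrary ideals, and for varieties with quotient singularities. If $\fra$
is a nonzero ideal vanishing at a point $p$ of a smooth $n$-dimensional variety, and $f$
is a product of $n$ general linear combinations of local generators of $\fra$, then
$\lct_p(\fra)=n\cdot\lct_p(f)\in n\cdot\cT_n$. A variety with quotient singularities has,
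\'etale locally, a finite cover by a smooth variety that is \'etale in codimension one,
and thresholds are preserved by pulling back to such a cover.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[BD]{BD}
A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51,
Amer. Math. Soc., Providence, RI, 2004.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~M$^{\rm c}$Kernan, Existence of minimal models for
varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Shokurov's ACC Conjecture for log canonical
thresholds on smooth varieties, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem[ELM]{ELM}
L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, Contact loci in arc spaces,
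Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\u{a}, Log canonical thresholds on smooth varieties: the Ascending
Chain Condition, preprint, arXiv:0811.4444.

\bibitem[EGA]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie,
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{28} (1966).

\bibitem[HMX]{HMX}
C.~Hacon, J.~M$^{\rm c}$Kernan and C.~Xu, ACC for log canonical thresholds,
Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[JM]{JM}
M.~Jonsson and M.~Musta\c{t}\u{a}, Valuations and asymptotic invariants for sequences of
ideals, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 2145--2209.

\bibitem[JoM]{JoM}
S.-Y.~Jow and E.~Miller, Multiplier ideals of sums via cellular resolutions,
Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[KV]{KV}
M.~Kapranov and E.~Vasserot, Vertex algebras and the formal loop space,
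Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{100} (2004), 209--269.

\bibitem[Kol]{Kol}
J.~Koll\'ar, Which powers of holomorphic functions are integrable?, preprint,
arXiv:0805.0756.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, Singularities of pairs via jet schemes,
J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Sho]{Sho}
V.~V.~Shokurov, Three-dimensional log perestroikas,
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Tak]{Tak}
S.~Takagi, Formulas for multiplier ideals on singular varieties,
Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Tem]{Tem}
M.~Temkin, Desingularization of quasi-excellent schemes in characteristic zero,
Adv. Math. \textbf{219} (2008), 488--522.

\bibitem[Tot]{Tot}
B.~Totaro, The ACC conjecture for log canonical thresholds (after de Fernex, Ein,
Musta\c{t}\u{a}, Koll\'ar), S\'eminaire Bourbaki 2009--2010, Exp. 1025,
Ast\'erisque \textbf{339} (2011).

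\bibitem[XZ]{XZ}
C.~Xu and Z.~Zhuang, Uniqueness of the minimizer of the normalized volume function,
Camb. J. Math. \textbf{9} (2021), 149--176.

\end{thebibliography}

\end{document}
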